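\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compactness and cut distance for Banach-decorated graphs]
{Compactness and cut distance\\ for Banach-decorated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Banach spaces \(X\) over which the basic theorems of dense graph limit theory remain true, for graphs decorated by \(X\) and test graphs decorated by \(X^*\). The main result extends both the Lov\'asz--Szegedy compactness theorem and Rosenthal's \(\ell_1\) theorem: a bounded graph sequence has a subsequence converging to an \(X^{**}\)-valued graphon, unless its decorations contain a sequence equivalent to the basis of \(\ell_1\). Thus compactness holds if and only if \(X\) does not contain \(\ell_1\).

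Convergence of densities is equivalent to the Cauchy condition in cut distance if and only if \(X\) has the Schur property. Cauchy sequences have \(X\)-valued limits if and only if \(X\) has the Radon--Nikod\'ym property. The inverse counting lemma holds if and only if \(X\) has nontrivial type. We also show that a convergent sequence may have no limit graphon, even in the bidual. For Banach lattices, this occurs if and only if \(X\) contains \(C[0,1]\).
\end{abstract}

\maketitle

\section{Introduction}

A sequence of dense graphs is called convergent if the homomorphism density of
every fixed finite graph converges along it. The resulting theory rests on
three theorems. The representation theorem says that the limiting densities
are those of a graphon on \([0,1]^2\) \cite{LS06}. The compactness theorem says
that every graph sequence has a subsequence which, after relabeling, converges
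to a graphon in the cut norm \cite{LS07}. The equivalence theorem says that a
sequence is convergent exactly when it is Cauchy in the cut distance. Its
uniform version is the inverse counting lemma \cite{BCLSV}.

Edge weights, multiplicities, and colors lead to graphs whose edges are
decorated by points of a fixed space. Lov\'asz and Szegedy treated compact
metrizable decoration spaces \cite{LS10}, and Abraham, Delmas, and Weibel
developed a cut distance for Polish decoration spaces \cite{ADW}.
Kunszenti-Kov\'acs, Lov\'asz, and Szegedy proved a representation theorem for
unbounded decorations in the dual of a separable Banach space, tested against
that separable space \cite[Theorem~3.7]{KLS}. Zhou proved a compactness theorem
for decorations in a space compactly embedded in a separable Hilbert space
\cite[Lemma~B.6]{Zhou}. In each of these settings, convergence is decided by
countably many tests.

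For a general Banach space \(X\), the natural test decorations are the elements
of \(X^*\). Kunszenti-Kov\'acs, Lov\'asz, and Szegedy set this framework aside,
noting that a limit might take values in \(X^{**}\) \cite[Section~2.1]{KLS}.
Otsuka took it up and found the range of validity of the representation
theorem: every bounded convergent sequence has an \(X\)-valued limit graphon if
and only if \(X\) is weakly sequentially complete and has the Radon--Nikod\'ym
property \cite[Theorem~5.3]{Otsuka}.

In this paper, we find the range of validity of the other basic theorems. Two
difficulties arise. If \(X^*\) is not separable, then a diagonal argument does
not produce convergent subsequences, and the theorem of \cite{KLS} does not
produce limits in \(X^{**}\). Moreover, the scalar theory gives a separate
relabeling for each functional, whereas the cut distance needs one relabeling
for all of them. The second difficulty was pointed out by Fekete and
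Kunszenti-Kov\'acs \cite{FKK}.

Our main result is a dichotomy valid in every Banach space. Given a bounded
sequence of \(X\)-decorated graphs, either its decorations contain a sequence
equivalent to the unit vector basis of \(\ell_1\), or a subsequence can be
relabeled so that, after applying any functional, it converges in the cut norm
(Theorem~\ref{thm:dichotomy}). In the second case the limits come from a single
\(X^{**}\)-valued graphon, which represents all limiting densities. For
\(X=\R\) this is the compactness theorem of Lov\'asz and Szegedy, and for graphs
with one vertex it is Rosenthal's \(\ell_1\) theorem. The dichotomy also covers
the unbounded sequences considered in \cite{KLS,Otsuka}. It follows that the
compactness theorem holds over \(X\) if and only if \(X\) does not contain
\(\ell_1\) (Theorem~\ref{thm:compactness}). For separable \(X\), the same
condition characterizes when the graphons with values in the unit ball of
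\(X^{**}\) form a compact space, and when they are exactly the limits of graph
sequences decorated by the unit ball of \(X\) (Theorem~\ref{thm:space}).

Passing to the bidual does not always suffice. We construct a bounded
convergent sequence of \(C[0,1]\)-decorated graphs whose limiting densities are
not those of any graphon on \([0,1]^2\), even with values in the bidual. The
same happens in a separable dual space (Theorem~\ref{thm:no-limit}). We show that
the densities of the four-cycle decide whether a given sequence has a limit in
the bidual (Proposition~\ref{prop:criterion}). Such limits always exist if
\(X\) is weakly sequentially complete (Theorem~\ref{thm:wsc}). If \(X\) is a
Banach lattice, they always exist if and only if \(X\) does not contain
\(C[0,1]\) (Theorem~\ref{thm:lattice}).

We then turn to the cut distance defined by the norm of \(X\). In every Banach
space, a bounded graph sequence is Cauchy in this distance if and only if its
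densities converge uniformly over test decorations of norm at most one
(Theorem~\ref{thm:uniform}). The equivalence theorem in its usual form holds if
and only if \(X\) has the Schur property (Theorem~\ref{thm:schur}). Cauchy
sequences have \(X\)-valued limits if and only if \(X\) has the
Radon--Nikod\'ym property (Theorem~\ref{thm:rnp}). The inverse counting lemma
holds if and only if \(X\) has nontrivial type (Theorem~\ref{thm:type}).
Since an infinite-dimensional Schur space contains \(\ell_1\), the compactness
and equivalence theorems hold together only in finite dimension.

Section~\ref{sec:frameworks} fixes the definitions and collects the scalar
tools. Section~\ref{sec:obstructions} constructs sequences without limits.
Section~\ref{sec:compactness} proves the compactness theorems,
Section~\ref{sec:bidual} studies representation in the bidual, and
Section~\ref{sec:cut} treats the cut distance.

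\section{Graphons and modes of convergence}
\label{sec:frameworks}

This section recalls the framework of \cite{Otsuka}, adds the notions related
to the cut norm, and records the facts about real kernels that we need.

\subsection{Notation}

Banach spaces are real, and \(B_X\) is the closed unit ball of \(X\). The ball
\(B_{X^*}\) carries the weak-* topology. We say that \(X\) \emph{contains}
\(Y\) if it has a closed subspace isomorphic to \(Y\). An
\emph{\(\ell_1\)-sequence} is a sequence equivalent to the unit vector basis of
\(\ell_1\). A seminorm on \(X^*\) is \emph{separable} if some countable subset
of \(X^*\) is dense for it.

If \(W\) takes values in \(X\) or \(X^{**}\) and \(\varphi\in X^*\), we write
\(\varphi W\) for the real function \(\langle\varphi,W\rangle\). A
\emph{rearrangement} is a measure-preserving bijection \(\sigma\) of \([0,1]\),
up to null sets, and \(W^\sigma(x,y):=W(\sigma x,\sigma y)\). A \emph{kernel} is
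a symmetric real function on \([0,1]^2\) that lies in \(L^p\) for every finite
\(p\).

\subsection{Densities and the cut distance}

An \emph{\(X\)-decorated graph} \(\bG\) consists of a finite nonempty ordered set
\(V\) and a symmetric map \(g:V\times V\to X\). Its values are the
\emph{decorations}. Dividing \([0,1]\) into \(|V|\) equal intervals turns \(g\)
into a step function \(W_{\bG}:[0,1]^2\to X\). For a sequence \((\bG_n)\), we
always write \(W_n:=W_{\bG_n}\). The sequence is \emph{bounded} if
\(\sup_n\|W_n\|_\infty<\infty\). It has \emph{bounded moments} if
\(\sup_n\|W_n\|_p<\infty\) for every finite \(p\).

\begin{definition}
A \emph{bidual graphon} is a symmetric function \(U:[0,1]^2\to X^{**}\) such that
\(\varphi U\) is measurable for every \(\varphi\in X^*\), and
\(\|U(\cdot,\cdot)\|\) is bounded above by a kernel. It is a \emph{Bochner
graphon} if it is \(X\)-valued and Bochner measurable.
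\end{definition}

For separable \(X^*\), bidual graphons are the graphons of \cite{KLS} with
predual \(X^*\). For a finite simple graph \(F\) and kernels
\(u=(u_e)_{e\in E(F)}\), put
\[
t(F,u):=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}u_{ij}(x_i,x_j)\,dx .
\]
A \emph{test graph} is a pair \(\bF=(F,f)\) with \(f:E(F)\to X^*\). Its
\emph{density} in a bidual graphon \(U\) is
\(t(\bF,U):=t(F,(f(e)U)_e)\), and \(t(\bF,\bG):=t(\bF,W_{\bG})\). The sequence
\((\bG_n)\) is \emph{convergent} if \(t(\bF,\bG_n)\) converges for every test
graph. We say that \(U\) \emph{represents} its limit if
\(t(\bF,\bG_n)\to t(\bF,U)\) for every \(\bF\).

The \emph{cut norm} and \emph{cut distance} of Bochner graphons are
\[
\|W\|_\square:=\sup_{S,S'\subset[0,1]}\Bigl\|\int_{S\times S'}W\Bigr\|
=\sup_{\varphi\in B_{X^*}}\|\varphi W\|_\square,
\qquad
\delta_\square(W,W'):=\inf_\sigma\|W-(W')^\sigma\|_\square .
\]
The cut distance of two graphs is that of their step functions.

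\begin{definition}
The sequence \((\bG_n)\) \emph{converges scalarly in cut norm} to a bidual
graphon \(U\) if there are rearrangements \(\sigma_n\), independent of
\(\varphi\), such that
\[
\|\varphi W_n^{\sigma_n}-\varphi U\|_\square\to0
\qquad\text{for every }\varphi\in X^*.
\]
\end{definition}

The decorations of a graph sequence lie in a closed separable subspace
\(Y\subset X\). By the Hahn--Banach theorem, convergence and cut distance are the
same over \(Y\) and over \(X\). A bidual graphon over \(Y\) is one over \(X\)
through the inclusion \(Y^{**}\subset X^{**}\). When constructing limits, we may
therefore replace \(X\) by any closed subspace containing the decorations.

\subsection{Scalar tools}

We use the standard estimate
\begin{equation}\label{eq:cut-test}
\Bigl|\int u(x,y)a(x)b(y)\,dx\,dy\Bigr|
\le4\|a\|_\infty\|b\|_\infty\|u\|_\square .
\end{equation}
The next two lemmas are variants of the counting lemma and of the compactness
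argument in \cite{LS07}; compare \cite{KLS}.

\begin{lemma}\label{lem:counting}
Let \(F\) be a finite simple graph.
\begin{enumerate}
\item If the kernels \(u_e,v_e\) are bounded by \(1\), then
\[
|t(F,u)-t(F,v)|\le4\sum_e\|u_e-v_e\|_\square .
\]
\item The map \(u\mapsto t(F,u)\) is continuous for the cut norm on every set of
families of kernels that is bounded in \(L^p\) for each finite \(p\).
\end{enumerate}
\end{lemma}

\begin{proof}
Change one edge at a time. Changing the kernel on the edge \(12\) by \(w\)
changes the density by \(\int w(x_1,x_2)a(x)b(x)\,dx\). Here \(a\) is the product
over the other edges at the vertex \(1\), and \(b\) is the product over all
remaining edges. Thus \(a\) does not depend on \(x_2\), and \(b\) does not depend
on \(x_1\). Now (1) follows from \eqref{eq:cut-test}. For (2), the part of the
integral where \(|a|,|b|\le M\) is at most \(4M^2\|w\|_\square\) in absolute
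value. The rest is at most \(M^{-1}\int|wab|(|a|+|b|)\), which is \(O(1/M)\) by
H\"older's inequality.
\end{proof}

Indicators of rectangles span a dense subspace of \(L^2([0,1]^2)\). Hence an
\(L^2\)-bounded sequence that is Cauchy in cut norm converges weakly in \(L^2\),
and it converges in cut norm to its weak limit.

\begin{lemma}\label{lem:countable}
Let \((\bG_n)\) have bounded moments, and let \(\psi_1,\psi_2,\ldots\in X^*\).
After passing to a subsequence and reordering the vertices, \((\psi_jW_n)_n\)
converges in cut norm for every \(j\).
\end{lemma}

\begin{proof}
For a real weighted graph \(u\) and a vertex partition \(P\), let \(u_P\) be
obtained by averaging over products of classes. The weak regularity lemma
\cite{FK}, \cite[Lemma~2.4]{BCLSV} gives a partition with a number of classes
bounded in terms of \(\eps\) and with \(\|u-u_P\|_\square\le\eps\|u\|_2\).
Averaging contracts the cut norm, so refining \(P\) at most doubles this error.
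Thus there are successively finer vertex partitions \(P_{n,1},P_{n,2},\ldots\) of
\(\bG_n\) such that
\[
\|\psi_jW_n-(\psi_jW_n)_{P_{n,k}}\|_\square\le1/k\qquad(j\le k),
\]
and \(P_{n,k}\) has at most \(N_k\) classes, where \(N_k\) does not depend on
\(n\). Order the vertices of \(\bG_n\) so that the classes of
\(P_{n,1},\ldots,P_{n,n}\) are intervals.

An \(L^2\)-bounded set of step functions with at most \(N_k\) interval steps is
relatively compact in \(L^1\). Indeed, along a subsequence the endpoints
converge, the rectangles of vanishing area contribute vanishing \(L^1\)-norm, and
the values on the other rectangles are bounded. Hence \((\psi_jW_n)_n\) is
totally bounded in cut norm for every \(j\). A diagonal argument finishes the
proof.
\end{proof}

\begin{lemma}\label{lem:limit}
Let \((\bG_n)\) have bounded moments, and let \(\sigma_n\) be rearrangements such
that \((\varphi W_n^{\sigma_n})\) is Cauchy in cut norm for every
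\(\varphi\in X^*\). Then \((\bG_n)\) converges scalarly in cut norm to a bidual
graphon \(U\), which represents its limit. If all decorations lie in \(B_X\),
then \(U\) can be taken with values in \(B_{X^{**}}\).
\end{lemma}

\begin{proof}
Let \(T\varphi\) be the limit of \(\varphi W_n^{\sigma_n}\) in cut norm and weakly
in \(L^2\). The map \(T\) is linear. Let \(h\) be the weak \(L^2\)-limit of a
subsequence of \(\|W_n^{\sigma_n}(\cdot,\cdot)\|\). Then \(h\) is a kernel, and
\(|T\varphi|\le\|\varphi\|h\) a.e.\ for each \(\varphi\). Choose a finite,
nonnegative, symmetric representative of \(h\), with \(h\le1\) if all decorations
lie in \(B_X\).

By the lifting theorem \cite{IT}, there is a linear map \(\rho\) that assigns to
each \(v\in L^\infty([0,1]^2)\) a representative with
\(\sup|\rho(v)|\le\|v\|_\infty\). With the convention \(0/0=0\), set
\[
\langle\varphi,U(x,y)\rangle:=\tfrac12h(x,y)
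\bigl(\rho(T\varphi/h)(x,y)+\rho(T\varphi/h)(y,x)\bigr).
\]
This defines a bidual graphon with \(\|U\|\le h\) and \(\varphi U=T\varphi\)
a.e. It represents the limit by Lemma~\ref{lem:counting}.
\end{proof}

We also need the inverse counting lemma for finitely many kernels. For \(m=1\) it
is proved in \cite{BCLSV}. The general case is \cite[Lemma~7.9]{ADW}, applied to
the probability measures on \(m+1\) points whose first \(m\) masses are
\((1+u_j)/(2m)\).

\begin{theorem}\label{thm:finite}
For every \(m\) and \(\eps>0\), there are \(k\) and \(\eta>0\) with the following
property. Let \(u_1,\ldots,u_m\) and \(v_1,\ldots,v_m\) be kernels bounded by
\(1\). Suppose that
\[
|t(F,(u_{c(e)})_e)-t(F,(v_{c(e)})_e)|\le\eta
\]
for every simple graph \(F\) with at most \(k\) vertices and every
\(c:E(F)\to\{1,\ldots,m\}\). Then some rearrangement \(\sigma\) satisfies
\(\|u_j-v_j^\sigma\|_\square\le\eps\) for all \(j\).
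\end{theorem}

Finally, regard kernels as integral operators on \(L^2([0,1])\). The density of
the four-cycle with kernels \(u_1,\ldots,u_4\) is
\(\operatorname{tr}(u_1u_2u_3u_4)\). Thus
\(\|u\|_{C_4}:=(\operatorname{tr}u^4)^{1/4}\) is the Schatten \(4\)-norm, and
\begin{gather}
\|u\|_\square\le\|u\|_{C_4}\le\|u\|_2,
\qquad
|\operatorname{tr}(u_1u_2u_3u_4)|\le\prod_{i=1}^4\|u_i\|_{C_4},
\label{eq:schatten}\\
\|u+v\|_{C_4}^4+\|u-v\|_{C_4}^4\ge2\|u\|_{C_4}^4+2\|v\|_{C_4}^4 .
\label{eq:clarkson}
\end{gather}
In \eqref{eq:clarkson}, the difference of the two sides is
\(8\operatorname{tr}(u^2v^2)+4\operatorname{tr}(uvuv)\), which is nonnegative by
the Cauchy--Schwarz inequality.

\section{Obstructions to the existence of limits}
\label{sec:obstructions}

This section shows that a convergent sequence need not have a limit in the
bidual. The obstruction is detected by paths with two edges.

\subsection{Orthogonal degree functions}

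Let \((z_v)_{v\in V}\) be a finite family in \(X\), and let \(Z\) be the random
vector \(z_v\) with \(v\) uniform in \(V\). Let \(\bG(Z)\) be the graph on \(V\)
with decorations \(z_u+z_v\). Let \(\mathbf P_{\varphi,\psi}\) be the path with two
edges, decorated by \(\varphi\) and \(\psi\). Then
\begin{equation}\label{eq:path}
t(\mathbf P_{\varphi,\psi},\bG(Z))
=\E[\varphi(Z)\psi(Z)]+3\,\E\varphi(Z)\,\E\psi(Z).
\end{equation}

\begin{lemma}\label{lem:orthogonal}
Let \(\Gamma\subset X^*\) be uncountable and let \(c>0\). Suppose that
\(\E\varphi(Z_n)\to0\) and
\(\E[\varphi(Z_n)\psi(Z_n)]\to c\,\mathbf 1_{\{\varphi=\psi\}}\) for all
\(\varphi,\psi\in\Gamma\). Then no bidual graphon \(U\) satisfies
\[
t(\mathbf P_{\varphi,\psi},U)=\lim_nt(\mathbf P_{\varphi,\psi},\bG(Z_n))
\qquad(\varphi,\psi\in\Gamma).
\]
\end{lemma}

\begin{proof}
Put \(d_\varphi(x):=\int_0^1\varphi U(x,y)\,dy\). Then
\(t(\mathbf P_{\varphi,\psi},U)=\int_0^1d_\varphi d_\psi\). By \eqref{eq:path},
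\((d_\varphi)_{\varphi\in\Gamma}\) would be an uncountable orthogonal family of
nonzero vectors in the separable space \(L^2([0,1])\).
\end{proof}

\subsection{Convergent sequences without a limit}

We now satisfy the hypotheses of Lemma~\ref{lem:orthogonal} with a convergent
sequence. Let \(\mathcal T_n:=\{0,1\}^n\), let
\(\mathcal T:=\bigcup_n\mathcal T_n\) be the dyadic tree, and let
\(\Delta:=\{0,1\}^{\N}\) be its set of branches.

\begin{lemma}\label{lem:tree}
Suppose that vectors \((e_t)_{t\in\mathcal T}\) in \(X\) satisfy the following.
\begin{enumerate}
\item The sums \(\sum_{t\in\mathcal T_n}\pm e_t\) are uniformly bounded.
\item For every \(s\in\Delta\), there is \(\varphi_s\in X^*\) such that
\(\varphi_s(e_t)=1\) if \(t\) lies on \(s\), and \(\varphi_s(e_t)=0\) otherwise.
\item For every \(\varphi\in X^*\) and \(\eps>0\), there is
\(\psi\in\operatorname{span}\{\varphi_s\}\) such that
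\[
\limsup_n\sum_{t\in\mathcal T_n}\langle\varphi-\psi,e_t\rangle^2\le\eps .
\]
\end{enumerate}
Then there is a bounded convergent sequence of \(X\)-decorated graphs whose limit
is not represented by any bidual graphon.
\end{lemma}

\begin{proof}
Let \(Z_n:=\sum_{t\in\mathcal T_n}\xi_te_t\), where the \(\xi_t\) are independent
uniform signs, and put \(\bG_n:=\bG(Z_n)\). This sequence is bounded by (1). For
distinct branches \(s_1,\ldots,s_k\) and large \(n\), the variables
\(\varphi_{s_i}(Z_n)\) are independent uniform signs. Hence \(t(\bF,\bG_n)\) is
eventually constant if all decorations of \(\bF\) lie in
\(\operatorname{span}\{\varphi_s\}\).

For general \(\bF\), use induction on the number of edges whose decoration lies
outside this span. Replace one such decoration \(\varphi\) by the functional
\(\psi\) from (3). We have
\[
\|(\varphi-\psi)W_n\|_2^2=2\sum_{t\in\mathcal T_n}\langle\varphi-\psi,e_t\rangle^2 .
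\]
So, for large \(n\), the density changes by at most \(C\sqrt\eps\), where \(C\)
depends only on the bound in (1) and on the other decorations of \(\bF\). The new
densities converge by induction. As \(\eps\) is arbitrary, \(t(\bF,\bG_n)\) is
Cauchy. Lemma~\ref{lem:orthogonal} now applies with
\(\Gamma=\{\varphi_s:s\in\Delta\}\) and \(c=1\).
\end{proof}

\begin{theorem}[Nonexistence of limits]\label{thm:no-limit}
There is a bounded convergent sequence of \(X\)-decorated graphs whose limit is
not represented by any bidual graphon
\begin{enumerate}
\item for every Banach space \(X\) containing \(C[0,1]\);
\item for some separable dual space \(X\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The space \(C[0,1]\) contains \(C(\Delta)\). The hypotheses of
Lemma~\ref{lem:tree} are invariant under isomorphisms and pass to larger spaces
by the Hahn--Banach theorem, so we may take \(X=C(\Delta)\). Let \(e_t\) be the
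indicator of the set \([t]\) of branches through \(t\), and let \(\varphi_s\) be
evaluation at \(s\). The first two hypotheses are clear. Given a measure
\(\varphi\) and \(\eta>0\), let \(\psi\) be its restriction to the finitely many
atoms of absolute mass greater than \(\eta\), and put \(\nu:=\varphi-\psi\). By
compactness, \(\limsup_n\max_{t\in\mathcal T_n}|\nu|([t])\le\eta\). Hence
\(\limsup_n\sum_{t\in\mathcal T_n}\nu([t])^2\le\eta\|\varphi\|\), which gives the
third hypothesis.

(2) Let \((e_t)\) be the unit vectors in the space \(c_{00}(\mathcal T)\) of
finitely supported functions. The James tree space \(JT\) is its completion under
\[
\|y\|_{JT}:=\sup\Bigl(\sum_i\Bigl(\sum_{t\in S_i}y_t\Bigr)^2\Bigr)^{1/2},
\]
where the \(S_i\) are disjoint segments of branches. Lindenstrauss and Stegall
proved that \(JT^*\) is the closed span of the coordinate functionals and the
branch functionals \(\varphi_s\) \cite{LiSt}. Let \(X\) be the completion of
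\(c_{00}(\mathcal T)\) under
\[
\|x\|:=\inf\Bigl\{\|y\|_{JT}+\sum_n\max_{t\in\mathcal T_n}|z_t|:
x=y+z,\ y,z\in c_{00}(\mathcal T)\Bigr\}.
\]
The first two hypotheses of Lemma~\ref{lem:tree} are immediate. Every
\(\varphi\in X^*\) defines an element of \(JT^*\). Each level spans a Euclidean
space in \(JT\), so \(\sum_{t\in\mathcal T_n}\chi(e_t)^2\le\|\chi\|_{JT^*}^2\) for
\(\chi\in JT^*\). A finite combination of coordinate functionals vanishes on all
high levels. The description of \(JT^*\) therefore gives the third hypothesis.

Enumerate \(\mathcal T\) level by level. Let \(P_1,\ldots,P_k\) be the coordinate
projections onto intervals of this enumeration, no two of which meet the same
level. Each of the two norms in the infimum satisfies
\(\sum_j\|P_jx\|^2\le\|x\|^2\). For \(JT\), this holds because a segment meets an
interval in a segment. By Minkowski's inequality, the norm of \(X\) satisfies the
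same estimate. Hence \((e_t)\) is a monotone boundedly complete basis, and \(X\) is
isomorphic to a separable dual space \cite[Proposition~1.b.4]{LT}.
\end{proof}

\section{Compactness}
\label{sec:compactness}

In this section we prove the main theorem. We show that, in the absence of
\(\ell_1\)-sequences, countably many functionals control all the others along a
subsequence. These functionals depend on the graph sequence.

\subsection{Separability of limit seminorms}

A bounded set is \emph{weakly precompact} if each sequence in it has a weakly
Cauchy subsequence. We use the following results. The first is Rosenthal's
theorem \cite{Ros74}, the second is due to Stegall \cite[Addendum]{Ros77}, and the
third combines \cite{Ros77} with the theorem of Bourgain, Fremlin, and Talagrand
\cite[Theorem~3F]{BFT}.

\begin{theorem}\label{thm:rosenthal}
The following statements hold.
\begin{enumerate}
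\item A bounded subset of a Banach space is weakly precompact if and only if it
contains no \(\ell_1\)-sequence.
\item The convex hull of a weakly precompact set is weakly precompact.
\item Let \(H\) be a uniformly bounded set of continuous functions on a Polish
space, in which every sequence has a pointwise convergent subsequence. Then every
function in the pointwise closure of \(H\) is the pointwise limit of a sequence
in \(H\).
\end{enumerate}
\end{theorem}

The separability assertion below is closely related to Bourgain's theorem that
Radon measures on Rosenthal compacta are separable; see \cite{MP}. We give a
direct proof.

\begin{lemma}\label{lem:separable}
Let \(X\) be separable and let \(A\subset B_X\) be weakly precompact. Let
\[
p_n(\varphi)=\sum_ia_{n,i}|\varphi(x_{n,i})|\qquad(\varphi\in X^*)
\]
be finite sums with \(x_{n,i}\in A\), \(a_{n,i}\ge0\), and \(\sum_ia_{n,i}\le1\).
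Then a subsequence of \((p_n)\) converges pointwise on \(X^*\) to a separable
seminorm.
\end{lemma}

\begin{proof}
Fix a metric for the compact space \(K:=B_{X^*}\). A bounded pointwise convergent
sequence in \(C(K)\) is weakly Cauchy. Hence the functions
\(\varphi\mapsto|\varphi(x)|\), \(x\in A\cup\{0\}\), form a weakly precompact
subset of \(C(K)\). Its convex hull contains every \(p_n\). By
Theorem~\ref{thm:rosenthal}(2), we may assume that \(p_n\) converges pointwise to a
seminorm \(p\).

Suppose that \(p\) is not separable. Then there are \(\eps>0\) and an uncountable
set \(\Gamma\subset K\) with \(p(\varphi-\psi)>2\eps\) for distinct
\(\varphi,\psi\in\Gamma\). After removing countably many points, we may assume that
\(\Gamma\) has no isolated points in the weak-* topology.

We construct vectors \(x_k\in A\) and open sets \(O_t\subset K\) meeting \(\Gamma\),
indexed by finite sequences \(t\) of signs. Start with \(O_\varnothing=K\). Given
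\(O_t\) for all \(t\in\{\pm1\}^{k-1}\), choose two distinct points
\(\varphi_{t+},\varphi_{t-}\in O_t\cap\Gamma\) for each \(t\). For large \(n\), we
have \(p_n(\varphi_{t+}-\varphi_{t-})>2\eps\) for all these \(t\). Averaging over
\(t\), we find among the vectors \(x_{n,i}\) a vector \(x_k\) with
\begin{equation}\label{eq:split}
2^{-(k-1)}\sum_t|\langle\varphi_{t+}-\varphi_{t-},x_k\rangle|>2\eps .
\end{equation}
Interchange \(\varphi_{t+}\) and \(\varphi_{t-}\) where necessary, so that
\(\langle\varphi_{t+}-\varphi_{t-},x_k\rangle\ge0\) for every \(t\). Choose an open
neighborhood \(O_{t\pm}\) of \(\varphi_{t\pm}\), of diameter at most \(1/k\) and
with closure in \(O_t\), such that
\(|\langle\varphi-\varphi_{t\pm},x_k\rangle|<\eps/2\) for \(\varphi\in O_{t\pm}\).

For \(s\in\{\pm1\}^{\N}\), let \(\Phi(s)\) be the unique point of
\(\bigcap_kO_{(s_1,\ldots,s_k)}\). The map \(\Phi\) is continuous. Put
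\(f_k(s):=\langle\Phi(s),x_k\rangle\), and integrate with respect to the uniform
product measure. By \eqref{eq:split},
\[
\int s_kf_k(s)\,ds
\ge2^{-k}\sum_t\langle\varphi_{t+}-\varphi_{t-},x_k\rangle-\frac\eps2
>\frac\eps2 .
\]
On the other hand, \((x_k)\) has a weakly Cauchy subsequence. Along it, \(f_k\)
converges pointwise and boundedly, hence in \(L^2\), to a function \(f\). Since
\(\int s_kf(s)\,ds\to0\) by Bessel's inequality, the integrals above tend to zero
along this subsequence. This is a contradiction.
\end{proof}

\subsection{The dichotomy}

We now apply the lemma to the seminorms \(\varphi\mapsto\|\varphi W_n\|_1\).

\begin{theorem}[Dichotomy for graph sequences]\label{thm:dichotomy}
Let \(X\) be a Banach space, and let \((\bG_n)\) be a sequence of \(X\)-decorated
graphs with bounded moments. At least one of the following holds.
\begin{enumerate}
\item There are decorations \(x_1,x_2,\ldots\) of these graphs such that the
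vectors \(x_k/\max\{1,\|x_k\|\}\) form an \(\ell_1\)-sequence.
\item A subsequence converges scalarly in cut norm to a bidual graphon, which
represents its limit. The rearrangements can be taken to be permutations of the
vertices.
\end{enumerate}
If the sequence is bounded, then \((x_k)\) in \textup{(1)} is itself an
\(\ell_1\)-sequence.
\end{theorem}

\begin{proof}
We may assume that \(X\) is separable. Let \(A\) be the set of vectors
\(x/\max\{1,\|x\|\}\), where \(x\) ranges over all decorations. If (1) fails, then
\(A\) is weakly precompact. With \(C:=1+\sup_n\|W_n\|_1\), the seminorms
\(C^{-1}\|\varphi W_n\|_1\) have the form required in Lemma~\ref{lem:separable}.
Thus, along a subsequence,
\[
p(\varphi):=\lim_n\|\varphi W_n\|_1
\]
exists for all \(\varphi\in X^*\), and there is a \(p\)-dense sequence \((\psi_j)\)
in \(X^*\).

By Lemma~\ref{lem:countable}, we may pass to a further subsequence and reorder
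the vertices so that \((\psi_jW_n)_n\) converges in cut norm for every \(j\). This
does not change \(p\). For every \(\varphi\in X^*\) and every \(j\),
\[
\limsup_{n,n'\to\infty}\|\varphi W_n-\varphi W_{n'}\|_\square
\le2p(\varphi-\psi_j).
\]
The right-hand side can be made arbitrarily small, so Lemma~\ref{lem:limit} gives
(2). The last assertion holds because the normalizing factors are then bounded.
\end{proof}

\begin{theorem}[Compactness characterization]\label{thm:compactness}
For a Banach space \(X\), the following are equivalent.
\begin{enumerate}
\item \(X\) does not contain \(\ell_1\).
\item Every sequence of \(X\)-decorated graphs with bounded moments has a
subsequence converging scalarly in cut norm to a bidual graphon.
\item Every bounded sequence of \(X\)-decorated graphs has a convergent
subsequence.
\end{enumerate}
Under these conditions, the limit of every convergent sequence with bounded
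moments is represented by a bidual graphon.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dichotomy} shows that (1) implies (2). Lemma~\ref{lem:counting}
shows that (2) implies (3) and the last assertion. Applying (3) to graphs with one
vertex, tested by single edges, shows that \(B_X\) is weakly precompact. This
gives (1).
\end{proof}

\subsection{The space of graphons}

The \emph{profile} of a bidual graphon \(U\) is the function
\(\bF\mapsto t(\bF,U)\). Let \(\mathcal P(X)\) be the set of profiles of bidual
graphons with values in \(B_{X^{**}}\), with the topology of pointwise
convergence.

\begin{theorem}[Graphon space characterization]\label{thm:space}
For a separable Banach space \(X\), the following are equivalent.
\begin{enumerate}
\item \(X\) does not contain \(\ell_1\).
\item \(\mathcal P(X)\) is compact.
\item \(\mathcal P(X)\) is the set of limiting profiles of convergent sequences of
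graphs with decorations in \(B_X\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\mathcal G\subset\mathcal P(X)\) be the set of profiles of graphs with
decorations in \(B_X\). Its pointwise closure \(\overline{\mathcal G}\) is compact.
We first show that \(\mathcal P(X)\subset\overline{\mathcal G}\). Fix a bidual
graphon \(U\) with values in \(B_{X^{**}}\), a finite set \(D\subset B_{X^*}\), and
\(\eps>0\). Take a dyadic grid so fine that averaging over its squares changes each
\(\varphi U\), \(\varphi\in D\), by at most \(\eps\) in \(L^1\). For a square \(Q\),
the map \(\varphi\mapsto|Q|^{-1}\int_Q\varphi U\) belongs to \(B_{X^{**}}\). By
Goldstine's theorem, some \(x_Q\in B_X\) agrees with it within \(\eps\) on \(D\).
Choosing the \(x_Q\) symmetrically gives a graph \(\bG\) with
\(\|\varphi W_{\bG}-\varphi U\|_1\le2\eps\) for \(\varphi\in D\). The inclusion
follows from Lemma~\ref{lem:counting}.

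Assume (1). By multilinearity, profiles may be regarded as functions on the
Polish space \(\bigsqcup_F(B_{X^*})^{E(F)}\). The elements of \(\mathcal G\) are
continuous and bounded by \(1\) there. By Theorems~\ref{thm:compactness}
and~\ref{thm:rosenthal}(3), every element of \(\overline{\mathcal G}\) is the limit
of a sequence in \(\mathcal G\). By Theorem~\ref{thm:compactness} and
Lemma~\ref{lem:limit}, every such limit lies in \(\mathcal P(X)\). This proves (2)
and (3).

Suppose that (1) fails, and let \((x_j)\) be an \(\ell_1\)-sequence with
\(\|x_j\|\le1/2\). For \(0<\theta<\pi\), choose \(\varphi_\theta\in X^*\) with
\(\varphi_\theta(x_j)=\cos(j\theta)\) for all \(j\). Let \(Z_n\) be uniform on
\(x_1,\ldots,x_n\). Lemma~\ref{lem:orthogonal}, with \(c=1/2\), shows that the
profiles of \(\bG(Z_n)\) have no cluster point in \(\mathcal P(X)\). Thus (2)
implies (1).

Finally, apply (3) to a constant graphon with value \(z\in B_{X^{**}}\). Testing by
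single edges shows that \(z\) is the weak-* limit of the vectors \(\int W_n\in X\).
By the Odell--Rosenthal theorem \cite{OR}, a separable space in which this holds
for every \(z\) does not contain \(\ell_1\).
\end{proof}

\section{Representability in the bidual}
\label{sec:bidual}

We now return to convergent sequences in spaces that may contain \(\ell_1\). We
first give a criterion for a single sequence. We then verify it for weakly
sequentially complete spaces and for Banach lattices not containing \(C[0,1]\).

\begin{definition}
A Banach space \(X\) has the \emph{bidual representation property} if the limit of
every bounded convergent sequence of \(X\)-decorated graphs is represented by a
bidual graphon.
\end{definition}

\subsection{The four-cycle seminorm}

For a convergent sequence \((\bG_n)\), put
\[
q(\varphi):=\lim_n\|\varphi W_n\|_{C_4}\qquad(\varphi\in X^*).
\]
This seminorm depends only on the limiting densities of the four-cycle.

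\begin{proposition}\label{prop:criterion}
For a bounded convergent sequence \((\bG_n)\) in any Banach space, the following
are equivalent.
\begin{enumerate}
\item Its limit is represented by a bidual graphon.
\item The seminorm \(q\) is separable.
\item It converges scalarly in cut norm to a bidual graphon.
\end{enumerate}
\end{proposition}

\begin{proof}
If \(U\) represents the limit, then \(q(\varphi)\le\|\varphi U\|_2\) by
\eqref{eq:schatten}. Since \(L^2([0,1]^2)\) is separable, (1) implies (2).
Lemma~\ref{lem:counting} shows that (3) implies (1).

Assume (2). Scale the decorations into \(B_X\), and choose a \(q\)-dense sequence
\((\psi_j)\) in \(B_{X^*}\). Lemma~\ref{lem:countable} gives kernels \(u_j\), bounded
by \(1\), that are the cut-norm limits of \(\psi_jW_n\) along a reordered
subsequence. By Lemma~\ref{lem:counting}, the densities formed from the \(u_j\) are
the corresponding limiting densities of the whole sequence. Hence
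Theorem~\ref{thm:finite} gives, for every \(m\),
\[
\inf_\sigma\max_{j\le m}\|\psi_jW_n^\sigma-u_j\|_\square\to0
\qquad(n\to\infty).
\]
Letting \(m\) grow slowly with \(n\), we obtain \(\sigma_n\) such that
\(\psi_jW_n^{\sigma_n}\to u_j\) in cut norm for every \(j\). For
\(\varphi\in B_{X^*}\), \eqref{eq:schatten} gives
\[
\limsup_{n,n'\to\infty}
\|\varphi W_n^{\sigma_n}-\varphi W_{n'}^{\sigma_{n'}}\|_\square
\le2\inf_jq(\varphi-\psi_j)=0 .
\]
Now (3) follows from Lemma~\ref{lem:limit}.
\end{proof}

\subsection{A sufficient condition}

As in \cite[Lemma~4.2]{Otsuka}, we leave one edge of a test graph undecorated to
obtain a weakly Cauchy sequence in \(X\). We combine this with best approximation
for the seminorm \(q\).

\begin{lemma}\label{lem:sufficient}
Let \(Z\subset X^{**}\) be a norm-closed subspace containing the weak-* limit of
every weakly Cauchy sequence in \(X\). If a countable set \(D\subset X^*\) separates
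the points of \(Z\), then \(X\) has the bidual representation property.
\end{lemma}

\begin{proof}
Let \((\bG_n)\) be convergent with decorations in \(B_X\), so that
\(q\le\|\cdot\|\). By Proposition~\ref{prop:criterion}, it suffices to show that
\(Y:=\operatorname{span}D\) is \(q\)-dense in \(X^*\).

Let \(\Lambda(\varphi_1,\ldots,\varphi_4)\) be the limiting density of the
four-cycle with these decorations in cyclic order. This form is multilinear and
invariant under cyclic shifts, and
\(|\Lambda(\varphi_1,\ldots,\varphi_4)|\le\prod_iq(\varphi_i)\) by
\eqref{eq:schatten}. For \(\theta\in X^*\), the functional
\(\Lambda(\cdot,\theta,\theta,\theta)\) is the weak-* limit of the vectors
\[
\int_{[0,1]^4}W_n(x_1,x_2)\,\theta W_n(x_2,x_3)\,\theta W_n(x_3,x_4)\,
\theta W_n(x_4,x_1)\,dx\in X .
\]
It therefore belongs to \(Z\).

Fix \(\varphi\in X^*\), let \(d:=\inf_{\psi\in Y}q(\varphi+\psi)\), and choose
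\(\theta_k\in\varphi+Y\) with \(q(\theta_k)\to d\). By \eqref{eq:clarkson},
\[
q(\theta_j)^4+q(\theta_k)^4\ge2d^4+2q\bigl((\theta_j-\theta_k)/2\bigr)^4,
\]
so \((\theta_k)\) is \(q\)-Cauchy. Put
\(z_k:=\Lambda(\cdot,\theta_k,\theta_k,\theta_k)\in Z\). For some constant \(C\) and
all \(\chi\in X^*\), we have
\(|z_j(\chi)-z_k(\chi)|\le Cq(\theta_j-\theta_k)q(\chi)\). Hence \(z_k\) converges in
norm to some \(z\in Z\), and there are \(\eps_k\to0\) such that
\begin{equation}\label{eq:z}
|z(\chi)-z_k(\chi)|\le\eps_kq(\chi)\qquad(\chi\in X^*).
\end{equation}
For \(\psi\in Y\) and \(|\lambda|\le1\), expanding \(\Lambda\) gives
\[
d^4\le q(\theta_k+\lambda\psi)^4\le q(\theta_k)^4+4\lambda z_k(\psi)+C_\psi\lambda^2,
\]
with \(C_\psi\) independent of \(k\) and \(\lambda\). Letting \(k\to\infty\) and then
\(\lambda\to0\) from both sides, we obtain \(z(\psi)=0\). Thus \(z=0\). By
\eqref{eq:z}, \(q(\theta_k)^4=z_k(\theta_k)\le\eps_kq(\theta_k)\to0\), and so
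\(d=0\).
\end{proof}

\begin{theorem}\label{thm:wsc}
Every weakly sequentially complete Banach space has the bidual representation
property.
\end{theorem}

\begin{proof}
We may assume that \(X\) is separable. Apply Lemma~\ref{lem:sufficient} with
\(Z=X\) and a countable norming set \(D\).
\end{proof}

The two conditions in \cite[Theorem~5.3]{Otsuka} thus play different roles. Weak
sequential completeness alone gives a limit in the bidual. The
Radon--Nikod\'ym property alone does not, since the space in
Theorem~\ref{thm:no-limit}(2) has it.

\subsection{Banach lattices}

We use the following theorem of Lotz and Rosenthal \cite{LR}. If a Banach lattice
does not contain \(C[0,1]\), then the dual of each closed separable sublattice \(L\)
has a weak order unit. This is a functional \(\mu\ge0\) such that
\(\varphi\wedge k\mu\to\varphi\) pointwise on \(L\), as \(k\to\infty\), for every
\(\varphi\ge0\) in \(L^*\).

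\begin{theorem}[Lattice characterization]\label{thm:lattice}
A Banach lattice has the bidual representation property if and only if it does not
contain \(C[0,1]\).
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:no-limit}(1). For sufficiency, the decorations of a
graph sequence lie in a closed separable sublattice \(L\). It is enough to verify
the hypothesis of Lemma~\ref{lem:sufficient} for \(L\). Let \(\mu\) be a weak order
unit of \(L^*\).

For \(\nu\ge0\) in \(L^*\), let \(L_\nu\) be the Hausdorff completion of \(L\) for the
seminorm \(x\mapsto\nu(|x|)\), and let \(j_\nu:L\to L_\nu\) be the canonical map. By
Kakutani's representation theorem, \(L_\nu\) is a separable \(L^1\)-space, so it is
weakly sequentially complete. The adjoint \(j_\nu^*\) identifies the unit ball of
\(L_\nu^*\) with the order interval \([-\nu,\nu]\). Put
\[
Z:=\{z\in L^{**}:j_\nu^{**}z\in L_\nu\text{ for every }\nu\ge0\}.
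\]
This subspace is norm closed and contains the weak-* limit of every weakly Cauchy
sequence in \(L\).

Let \(D\) be the image under \(j_\mu^*\) of a countable set separating the points of
\(L_\mu\). Suppose that \(z\in Z\) vanishes on \(D\). Then \(j_\mu^{**}z=0\), so \(z\)
vanishes on \([-k\mu,k\mu]\) for every \(k\). Let \(\varphi\ge0\). The functionals
\(\varphi\wedge k\mu\) lie in the unit ball of \(L_\varphi^*\) and converge to
\(\varphi\) on the dense subspace \(j_\varphi(L)\). They therefore converge at the
point \(j_\varphi^{**}z\in L_\varphi\), which gives
\(z(\varphi)=\lim_kz(\varphi\wedge k\mu)=0\). Hence \(z=0\).
\end{proof}

\begin{remark}
Theorem~\ref{thm:lattice} does not extend to all Banach spaces, because the separable
dual space in Theorem~\ref{thm:no-limit}(2) does not contain \(C[0,1]\). For general
spaces we have the criterion of Proposition~\ref{prop:criterion}, but we do not know
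a geometric characterization of the bidual representation property.
\end{remark}

\section{Convergence in cut distance}
\label{sec:cut}

This section treats the equivalence theorem, completeness, and the inverse counting
lemma, in that order. All graph sequences in it are bounded.

\subsection{The equivalence theorem}

We first identify the Cauchy sequences in an arbitrary Banach space.

\begin{theorem}\label{thm:uniform}
A bounded sequence \((\bG_n)\) of \(X\)-decorated graphs is Cauchy for
\(\delta_\square\) if and only if, for every simple graph \(F\), the densities
\(t((F,f),\bG_n)\) converge uniformly in \(f:E(F)\to B_{X^*}\).
\end{theorem}

\begin{proof}
We may assume that \(X\) is separable and that the decorations lie in \(B_X\).
Necessity follows from Lemma~\ref{lem:counting}(1).

Conversely, the functions \(q_n(\varphi):=\|\varphi W_n\|_{C_4}\) are weak-*
continuous and converge uniformly to \(q\) on \(2B_{X^*}\). So \(q\) is weak-*
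continuous there. Fix \(\eps>0\). By compactness, there are
\(\psi_1,\ldots,\psi_m\in B_{X^*}\) such that each \(\varphi\in B_{X^*}\) satisfies
\(q(\varphi-\psi_j)<\eps\) for some \(j\). For this \(j\), we have
\(q_n(\varphi-\psi_j)<2\eps\) for all \(n\ge n_0\), where \(n_0\) does not depend on
\(\varphi\). For large \(n\) and \(n'\), Theorem~\ref{thm:finite} gives a rearrangement
\(\sigma\) with \(\|\psi_j(W_n-W_{n'}^\sigma)\|_\square\le\eps\) for all \(j\). By
\eqref{eq:schatten}, \(\|W_n-W_{n'}^\sigma\|_\square\le5\eps\).
\end{proof}

Recall that \(X\) has the \emph{Schur property} if every weakly null sequence in
\(X\) is norm null.

\begin{theorem}[Schur characterization]\label{thm:schur}
Every bounded convergent sequence of \(X\)-decorated graphs is Cauchy for
\(\delta_\square\) if and only if \(X\) has the Schur property.
\end{theorem}

\begin{proof}
If \((x_n)\) is weakly null, then the one-vertex graphs decorated by
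\(x_1,0,x_2,0,\ldots\) form a bounded convergent sequence. It is Cauchy only if
\(\|x_n\|\to0\). This proves necessity.

Suppose that \(X\) has the Schur property. Regard elements of the algebraic tensor
power \(X^{\otimes m}\) as multilinear forms on \((X^*)^m\). We claim that a sequence
\((b_n)\) in \(X^{\otimes m}\) that tends to zero pointwise does so uniformly on
\((B_{X^*})^m\). This is a form of Lust's theorem on injective tensor products
\cite{Lust}, and we include the argument. For \(m=1\) it is the Schur property. For
\(m>1\), take any \(\varphi_n^2,\ldots,\varphi_n^m\in B_{X^*}\) and put
\(x_n:=b_n(\cdot,\varphi_n^2,\ldots,\varphi_n^m)\in X\). For fixed \(\varphi\), the
induction hypothesis applies to \(b_n(\varphi,\cdot,\ldots,\cdot)\) and gives
\(\varphi(x_n)\to0\). Hence \(\|x_n\|\to0\), which proves the claim.

The map \(f\mapsto t((F,f),\bG_n)\) belongs to \(X^{\otimes|E(F)|}\). Apply the claim
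to the differences of these maps along any two sequences of indices tending to
infinity. It follows that pointwise convergence of densities is uniform, and
Theorem~\ref{thm:uniform} applies.
\end{proof}

\subsection{Completeness}

An operator is \emph{Dunford--Pettis} if it maps weakly compact sets to norm compact
sets. Bourgain proved that \(X\) has the Radon--Nikod\'ym property if every
Dunford--Pettis operator \(T:L^1([0,1])\to X\) has the form \(Tu=\int ug\) with
\(g\in L^\infty([0,1];X)\) \cite{Bourgain}. We combine this theorem with the graph
sequence and the star argument of \cite[Section~3.2]{Otsuka}.

\begin{theorem}[Completeness characterization]\label{thm:rnp}
Every bounded \(\delta_\square\)-Cauchy sequence of \(X\)-decorated graphs converges
for \(\delta_\square\) to a bounded Bochner graphon if and only if \(X\) has the
Radon--Nikod\'ym property.
\end{theorem}

\begin{proof}
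Suppose that \(X\) has the Radon--Nikod\'ym property, and let \((\bG_n)\) be Cauchy
with decorations in \(B_X\). After passing to a subsequence and rearranging
successively, we may assume that \(\|W_n-W_{n+1}\|_\square\le2^{-n}\). Then
\(\nu(A):=\lim_n\int_AW_n\) exists in norm for finite unions of rectangles. By
approximation, it exists for all measurable \(A\subset[0,1]^2\), and
\(\|\nu(A)\|\le|A|\). The density \(W\) of \(\nu\) is a bounded Bochner graphon with
\(\|W_n-W\|_\square\le2^{1-n}\). This proves sufficiency.

For necessity, let \(T:L^1([0,1])\to X\) be Dunford--Pettis. Let \(E_n\) be the
conditional expectation onto the dyadic intervals \(I\) of length \(2^{-n}\), and put
\[
g_n:=\sum_I2^nT(\mathbf 1_I)\mathbf 1_I,
\qquad
W_n(x,y):=g_n(x)+g_n(y)-T\mathbf 1 .
\]
These step functions define a bounded graph sequence. The restriction of \(T\) to
\(L^2\) is compact, and the \(E_n\) are orthogonal projections tending strongly to the
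identity. Hence \(\|T-TE_n\|_{L^2\to X}\to0\). Since
\(\int_Sg_n=TE_n\mathbf 1_S\), the sequence \((W_n)\) is Cauchy in cut norm. Let \(W\)
be a bounded Bochner graphon to which it converges for \(\delta_\square\), and put
\(d(x):=\int_0^1W(x,y)\,dy\).

Choose a closed separable subspace \(Y\) containing the range of \(T\) and almost all
values of \(d\). Choose \((\psi_j)\) in \(B_{X^*}\) norming \(Y\), and put
\(h_j:=T^*\psi_j\in L^\infty\). We have \(\int_0^1W_n(x,y)\,dy=g_n(x)\) and
\(\psi_jg_n=E_nh_j\to h_j\) boundedly a.e. Convergence of the densities of stars
shows that \((\psi_jd)_j\) and \((h_j)_j\) have the same mixed moments. Being bounded,
they have the same law on \(\R^{\N}\).

The map \(J:=(\psi_j)_j:Y\to\R^{\N}\) is continuous and injective. By the
Lusin--Souslin theorem, it has a Borel image and a Borel inverse. Thus
\((h_j(x))_j\in J(Y)\) a.e., and \(g:=J^{-1}((h_j)_j)\) is bounded and Bochner
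measurable. For all \(j\) and \(u\in L^1\), we have
\(\psi_j(Tu)=\int uh_j=\psi_j(\int ug)\). Hence \(Tu=\int ug\), and Bourgain's theorem
applies.
\end{proof}

A bounded Cauchy sequence is convergent, so Theorems~\ref{thm:schur}
and~\ref{thm:rnp} give the following. It applies, for example, to \(X=\ell_1\).

\begin{corollary}
Every bounded convergent sequence of \(X\)-decorated graphs converges for
\(\delta_\square\) to a bounded Bochner graphon if and only if \(X\) has both the Schur
property and the Radon--Nikod\'ym property.
\end{corollary}

\subsection{The inverse counting lemma}

We finally ask when Theorem~\ref{thm:uniform} holds with bounds that do not depend
on the sequence.

\begin{definition}
The \emph{inverse counting lemma holds over \(X\)} if, for every \(\eps>0\), there are
\(k\) and \(\eta>0\) with the following property. Let \(\bG,\bG'\) have decorations in
\(B_X\). If \(|t(\bF,\bG)-t(\bF,\bG')|\le\eta\) for every test graph with at most \(k\)
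vertices and decorations in \(B_{X^*}\), then \(\delta_\square(\bG,\bG')\le\eps\).
\end{definition}

The space \(X\) has \emph{nontrivial type} if there are \(p>1\) and \(C\) such that
\(\E\|\sum_i\xi_ix_i\|\le C(\sum_i\|x_i\|^p)^{1/p}\) for all finite families in \(X\),
where the \(\xi_i\) are independent uniform signs. By Pisier's theorem \cite{Pisier},
if this fails, then \(B_X\) contains arbitrarily large finite families \((e_i)\) with
\begin{equation}\label{eq:l1n}
\Bigl\|\sum_ia_ie_i\Bigr\|\ge\frac12\sum_i|a_i|\qquad(a_i\in\R).
\end{equation}

\begin{theorem}[Type characterization]\label{thm:type}
The inverse counting lemma holds over \(X\) if and only if \(X\) has nontrivial type.
\end{theorem}

\begin{proof}
Suppose that \(X\) has nontrivial type. We use a standard covering argument for
empirical processes. Given \(\bG\) and \(\bG'\), let \(\mu\) be the average of the laws
of \(W_{\bG}\) and \(W_{\bG'}\). Let \(x_1,\ldots,x_m\) be independent with law \(\mu\).
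Symmetrization and the contraction principle \cite[Theorem~4.12]{LeTa} give
\[
\E\sup_{\|\varphi\|\le2}\Bigl|\frac1m\sum_i|\varphi(x_i)|-\int|\varphi|\,d\mu\Bigr|
\le\frac8m\,\E\Bigl\|\sum_i\xi_ix_i\Bigr\|\le8Cm^{1/p-1}.
\]
Choose \(m\) so that the last expression is at most \(\eps\), and fix a sample for
which the supremum is at most \(\eps\). Divide \([-1,1]^m\) into
\(N:=\lceil2/\eps\rceil^m\) equal cubes. For each cube containing a point
\((\varphi(x_i))_i\) with \(\varphi\in B_{X^*}\), choose one such functional \(\psi_j\).
Then every \(\varphi\in B_{X^*}\) satisfies, for some \(j\),
\[
\|(\varphi-\psi_j)W_{\bG}\|_1+\|(\varphi-\psi_j)W_{\bG'}\|_1
=2\int|\varphi-\psi_j|\,d\mu\le4\eps .
\]
The number \(N\) does not depend on the graphs. With \(k\) and \(\eta\) from
Theorem~\ref{thm:finite} for \(N\) kernels, we obtain
\(\delta_\square(\bG,\bG')\le5\eps\).

Now suppose that \(X\) does not have nontrivial type. For \(m\ge1\), let
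\(\Gamma:=\mathbb F_2^m\times\mathbb F_2^m\), and choose \((e_x)_{x\in\Gamma}\) in
\(B_X\) satisfying \eqref{eq:l1n}. Define \(b(x',x''):=(-1)^{x'\cdot x''}\). With
expectations uniform on \(\Gamma\),
\[
\E b=2^{-m},\qquad\E_x[b(x)b(x+s)]=\mathbf 1_{\{s=0\}}.
\]
Put \(V:=\{b=1\}\). Let \(\bG\) and \(\bG'\) have vertex sets \(\Gamma\) and \(V\),
respectively, with the decoration \(e_{x+y}\) on the pair \((x,y)\).

Let \(\bF=(F,f)\) have \(k\) vertices and decorations in \(B_{X^*}\). Put
\(H(x_1,\ldots,x_k):=\prod_{ij\in E(F)}\langle f(ij),e_{x_i+x_j}\rangle\). Then
\[
t(\bF,\bG)=\E H,\qquad
t(\bF,\bG')=(1+2^{-m})^{-k}\,\E\Bigl[H\prod_i(1+b(x_i))\Bigr].
\]
We have \(|H|\le1\), and \(H\) is unchanged when all variables are translated by the
same \(s\). For nonempty \(I\subset\{1,\ldots,k\}\), the Cauchy--Schwarz inequality
therefore gives
\begin{align*}
\Bigl|\E\Bigl[H\prod_{i\in I}b(x_i)\Bigr]\Bigr|^2
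&\le\E_{x_1,\ldots,x_k}\Bigl(\E_s\prod_{i\in I}b(x_i+s)\Bigr)^2\\
&=\E_{s,s'}\bigl(\E_x[b(x+s)b(x+s')]\bigr)^{|I|}=4^{-m}.
\end{align*}
Hence \(|t(\bF,\bG)-t(\bF,\bG')|\le(k+2^k)2^{-m}\).

It remains to bound the cut distance from below. For any rearrangement \(\sigma\), we
can write
\[
(W_{\bG}-W_{\bG'}^\sigma)(x,y)=e_{\alpha(x)+\alpha(y)}-e_{\beta(x)+\beta(y)},
\]
where \(\alpha:[0,1]\to\Gamma\) and \(\beta:[0,1]\to V\) are uniformly distributed. Let
\(\chi\) be a character of \(\Gamma\). By \eqref{eq:l1n}, some \(\varphi\in B_{X^*}\)
satisfies \(\varphi(e_x)=\chi(x)/2\) for all \(x\). Apply \eqref{eq:cut-test} with both
test functions equal to \(\chi\circ\alpha\). This gives
\[
8\|W_{\bG}-W_{\bG'}^\sigma\|_\square\ge1-\Bigl(\int_0^1\chi(\alpha+\beta)\Bigr)^2 .
\]
The average of the square over all characters is
\[
\sum_s\mathbb P(\alpha+\beta=s)^2\le\max_s\mathbb P(\alpha\in V+s)
=\frac{1+2^{-m}}2\le\frac34 .
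\]
Thus \(\delta_\square(\bG,\bG')\ge1/32\) for every \(m\), and the inverse counting lemma
fails over \(X\).
\end{proof}

\end{document}
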